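\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Nu}{N_{\uparrow}}
\newcommand{\Nd}{N_{\downarrow}}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\Hs}{\mathcal H}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Binomial Upward-Phase Statistics in the Collatz Map:\\
An Exact Renewal Mechanism beyond the Gamma Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of upward phases of a Collatz orbit has recently been fitted by a
Gamma distribution and explained by a heuristic Poisson mechanism. We determine
its law for the deterministic map, with relative error $o(1)$, far into the
tail. The number of odd integers reaching $1$ with $k$ upward and $A$ downward
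phases is proved to be asymptotic to a positive constant times
$3^{-k}\binom{A-1}{k-1}$. For initial values up to $x$, this holds
unconditionally from the Gaussian centre down to a distance
$\Delta=\log x\,\exp(-C\sqrt{\log\log x})$ below it, where the sets counted have
density $\exp(-(\log x)^{1-o(1)})$. In this range the Gamma law gives the lower
tail correctly precisely for deviations $o((\log x)^{2/3})$, and no choice of its
parameters does better. The binomial formula extends to a comparable range of
the upper tail if and only if all convergent orbits have nearly logarithmic
length. For $1\le k\le\Delta$ we prove a binomial formula with the explicit
constant $3/2$, which reduces to Poisson weights when $k=o(\sqrt{\log x})$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The Collatz map acts on the positive integers by
\begin{equation}
n\mapsto\begin{cases}3n+1,& n\text{ odd},\\ n/2,& n\text{ even}.\end{cases}
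\end{equation}
Whether every orbit reaches $1$ is unknown. Much of the literature therefore
asks how many orbits do so, and how long they take.

One line of research is probabilistic. Terras showed that the first $\log_2x$
parities of a random integer below $x$ behave like coin tosses \cite{Terras}, and
Sinai studied the Gaussian statistics of initial orbit segments \cite{Sinai}.
Random walk and branching models predict the fluctuations and large deviations of
the total stopping time \cite{LW,BP,KL}. Wirsching counted predecessors with
given numbers of odd and even steps and computed the binomial averages of these
counts over $3$-adic roots \cite{Wirsching}. For the map itself, Tao proved that
almost all orbits, in logarithmic density, attain almost bounded values
\cite{Tao}, and Inselmann obtained the typical speed of descent
\cite{Inselmann}. As reported in Ref.~\cite{PT}, Mazur and Nashida have since
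obtained natural-density and power-saving forms of Tao's theorem, and Leen has
proved that invariant sets have natural densities. These results control typical
orbits and bound exceptional sets. They do not give asymptotic formulas for sparse
sets of orbits of prescribed length.

A second line is computational. Convergence has been verified below $2^{71}$
\cite{Barina}, and statistical models have been fitted to stopping times
\cite{BB}. Fu, Liu and Wang \cite{FLW} considered the number $\Nu$ of upward
phases, or odd steps, for odd $n\le x$. With
\begin{equation}
\lambda=\log_23,\qquad \mu=2-\lambda,\qquad \ell=\log_2x,\qquad k_0=\ell/\mu,
\end{equation}
they proposed a Gamma law with scale $\theta=2/\mu^2$ and shape $K=k_0/\theta$.
Their argument assumes a Poisson process and matches two moments, and they leave
a derivation from the dynamics open.

This paper asks which law $\Nu$ really follows once one leaves the centre of the
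distribution, where Gamma and Gaussian curves cannot be told apart. Put
\begin{equation}
\omega_C(y)=\exp(-C\sqrt{\log y}),
\end{equation}
so that $\ell\,\omega_C(\ell)$ eventually exceeds $\ell^{1-\varepsilon}$ for
every $\varepsilon>0$. We prove a binomial law for $\Nu$ down to
$k_0-\ell\omega_C(\ell)$ (Theorems~\ref{T1} and~\ref{T3}), and locate the exact
threshold at which the Gamma law fails (Corollary~\ref{Cor}). We also find a
necessary and sufficient condition for the law to hold in the upper tail
(Theorem~\ref{T2}), and an explicit formula for $\Nu\le\ell\omega_C(\ell)$
(Theorem~\ref{T4}). The proofs are self-contained. Along the way they show that
the convergent integers have a positive natural density and a Gaussian central
range. We claim no priority for these by-products: existence of the density is
due to Leen, and positivity has, to our knowledge, been announced by Mazur. The
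new content is the relative precision in the tails.

Section~\ref{sec:2} fixes the notation. Section~\ref{sec:3} develops the renewal
mechanism and proves the binomial law. Section~\ref{sec:4} treats the upper tail.
Section~\ref{sec:5} counts initial values up to $x$ and compares the outcome with
the Gamma law. Section~\ref{sec:6} discusses what remains open.

\section{Direction phases and backward words}\label{sec:2}

For odd $n$ write $S(n)=(3n+1)/2^a$, where the \emph{exponent} $a$ makes $S(n)$
odd. Let $A_j(n)$ be the sum of the first $j$ exponents along the orbit. Let $\T$
be the set of odd integers that reach $1$. We call its elements \emph{nodes}. For
a node $n$, $\Nu(n)$ is the least $k$ with $S^k(n)=1$, and $\Nd(n)=A_k(n)$. The
\emph{cell} $\C(k,A)$ consists of the nodes with $(\Nu,\Nd)=(k,A)$, and its
\emph{level} is $h=A-k\lambda$. Multiplying along the orbit gives
\begin{equation}\label{level}
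h(n)=\log_2n+r(n),\qquad
r(n)=\sum_{i<\Nu(n)}\log_2\Bigl(1+\frac1{3S^i(n)}\Bigr).
\end{equation}
For a function $f$ put
\begin{equation}
R_f(k,A)=\sum_{n\in\C(k,A)}f(r(n)),\qquad R=R_1,\qquad
b(k,A)=3^{-k}\binom{A-1}{k-1},
\end{equation}
with $b(0,A)=\mathbf 1_{A=0}$.

A \emph{word} is a sequence $(a_1,\dots,a_t)$ of positive integers, with partial
sums $\sigma_i$. Starting from an odd $y_0=u$, it defines
$y_i=(2^{a_i}y_{i-1}-1)/3$, so that
\begin{equation}\label{back}
y_t=2^{\sigma_t}3^{-t}(u-F_t),\qquad F_t=\sum_{i=1}^t3^{i-1}2^{-\sigma_i}.
\end{equation}
The word is \emph{admissible at $u$} if $u\equiv F_t\pmod{3^t}$. In that case all
$y_i$ are positive odd integers, and the reversed word lists the first $t$
exponents of $y_t$. Admissible words of length $t$ thus correspond bijectively to
the $t$-fold preimages of $u$.

Let $0<p<1$ and $q=1-p$. Under $\PP_p$ the letters are independent and equal $i$
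with probability $pq^{i-1}$. We use the multiplicative weight
\begin{equation}
w(k,A)=(3p/q)^kq^A,\qquad\text{for which}\qquad w(k,A)\,b(k,A)=\PP_p(\sigma_k=A).
\end{equation}
A node has the weight $w(n)$ of its cell. At $p=1/2$ the weight is $2^{-h}$. If
$\eta=|p-1/2|\le0.05$ and $k\le A$, then
\begin{equation}\label{tilt}
w(k,A)\le2^{-h}e^{3\eta A}.
\end{equation}
For $p\le1/2$ we also have
\begin{equation}\label{zeq}
w(k,A)=q^hz^k,\qquad z=2p(2q)^{\lambda-1}\le4pq\le1 .
\end{equation}
By Chernoff's bound we can fix $Q$ such that $3^t\,\PP_p(\sigma_t>Qt)\le e^{-t}$
for all $t\ge1$ and $\eta\le0.05$. Implied constants are absolute, apart from
dependence on $f$ and on other fixed parameters.

Call an odd integer \emph{$j$-slow} if $A_j(n)<1.8j$. The first lemma is a form
of Terras's estimate \cite{Terras}. The second uses the injectivity argument of
Garcia and Tal \cite{GT}.

\begin{lemma}\label{Lslow}
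There is $c_1\in(0,1)$ such that every interval of length $Y\ge4^j$ contains
$O(Y2^{-c_1j})$ $j$-slow integers.
\end{lemma}

\begin{proof}
Prescribing $j$ exponents with sum $A$ confines $n$ to one class modulo
$2^{A+1}$. If $A<1.8j$, this class has $O(Y2^{-A})$ points in the interval. The
total is $O(Y\,\PP_{1/2}(\sigma_j<1.8j))$, and $\sigma_j$ has mean $2j$.
\end{proof}

\begin{lemma}\label{Lres}
There is a constant $r_*$ with $0\le r(n)\le r_*$ for all $n\in\T$.
\end{lemma}

\begin{proof}
The orbit $n_0,\dots,n_k=1$ has distinct terms. Let $j=\lfloor\log_4X\rfloor$.
Among the terms $n_i\le X$, at most $O(X^{1-c_1/2})$ are $j$-slow and at most $j$
have $i>k-j$. Each remaining one satisfies
$n_{i+j}\le3^j2^{-1.8j}X+(3/2)^j\ll X^{0.9}$, and these values are distinct. So
$O(X^{1-c})$ terms lie below $X$, for some $c>0$, and $\sum1/n_i\ll1$.
\end{proof}

\section{Renewal mechanism for binomial upward-phase statistics}\label{sec:3}

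\begin{theorem}\label{T1}
There are a constant $C_0$ and a nonzero finite measure $\nu$ on $[0,r_*]$ such
that, for every continuous $f$ and every fixed $D>0$,
\begin{equation}\label{main}
R_f(k,A)=\Bigl(\int f\,d\nu+o(1)\Bigr)\,3^{-k}\binom{A-1}{k-1}\qquad(A\to\infty),
\end{equation}
uniformly for $-A\,\omega_{C_0}(A)\le2k-A\le D\sqrt A$.
\end{theorem}

The proof writes $R_f$ as a convolution of $b$ with a source term. The source is
then bounded in terms of the weighted number of nodes, which is in turn bounded
by the source. Errors are thereby measured relative to the tilted population,
which gives access to sparse cells.

\subsection{The renewal identity}

Define
\begin{equation}
H_f(k,A)=R_f(k,A)-\frac13\sum_{a\ge1}R_f(k-1,A-a),\qquad H=H_1,
\end{equation}
with $R_f(-1,\cdot)=0$. It vanishes at levels $h\le-1$. Induction on $k$ gives
$R_f=H_f*b$, that is,
\begin{equation}\label{renew}
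(wR_f)(k,A)=\sum_{k'\le k,\;A'\le A}(wH_f)(k',A')\;\PP_p(\sigma_{k-k'}=A-A').
\end{equation}

Consider the words of length $t$ and sum $B$. Let $G_{t,B}(u)$ be the number of
them admissible at $u$, minus one third of the number whose first $t-1$ letters
are admissible at $u$. Sorting nodes by their image under $S^t$ or $S^{t-1}$
gives
\begin{equation}\label{window}
H(k,A)=\sum_B\ \sum_{u\in\C(k-t,A-B)}G_{t,B}(u)\qquad(k>t).
\end{equation}

Let $\kappa_n$ be the uniform probability on the subgroup of order $3$ in
$\mathbb Z/3^n\mathbb Z$. For a measure $P$ on this group let $\|P\|_n$ be the
$\ell^1$ norm of $P-P*\kappa_n$. It measures the bias of the top ternary digit.
Let $P_{t,B}$ be the law of $F_t$ restricted to the event $\sigma_t=B$, and put
\begin{equation}
\beta_p(t,d)=\sum_B\|P_{t,B}\bmod3^{t+d}\|_{t+d},\qquad
\varepsilon_p(t)=\beta_p(t,0).
\end{equation}
Modulo $3^t$ we have $w(t,B)G_{t,B}=3^t(P_{t,B}-P_{t,B}*\kappa_t)$. Hence
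\begin{equation}\label{gdef}
g_t(u)=\sum_Bw(t,B)\,|G_{t,B}(u)|
\end{equation}
has period $3^t$, mean $\varepsilon_p(t)$ and maximum at most $2\cdot3^t$.

\subsection{Mixing of the top digit}

Tao proved superpolynomial mixing of $F_t$ by Fourier analysis
\cite[Prop.~1.14]{Tao}. We need a version conditioned on $\sigma_t$. Its proof
combines a separation argument, as in Refs.~\cite{Garsia,Tao}, with the principle
of Varj\'u \cite{Varju} and Kittle \cite{Kittle} that defects of smoothness
multiply under convolution.

\begin{lemma}\label{Lmix}
{\rm(i)} Suppose that a word of length $t$ contains disjoint blocks of
consecutive letters, the $i$th having $T_i$ letters and being followed by exactly
$d_i$ letters. Then $\varepsilon_p(t)\le\prod_i\beta_p(T_i,d_i)$.

{\rm(ii)} There is $c_2>0$ with $\varepsilon_{1/2}(t)\ll\exp(-c_2\log^2t)$.
\end{lemma}

\begin{proof}
(i) Condition on the sum of each block and on all letters outside the blocks. By
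the triangle inequality, $\varepsilon_p(t)$ is at most the expected norm
$\|\cdot\|_t$ of the conditional law of $F_t$. Conditionally, $F_t$ is a constant
plus independent terms. The $i$th term is a fixed unit times
$3^{t-T_i-d_i}F_{T_i}$, evaluated on block $i$, and its norm $\|\cdot\|_t$ equals
the norm $\|\cdot\|_{T_i+d_i}$ of the conditional law of $F_{T_i}$. Since
$\kappa_t*\kappa_t=\kappa_t$, we have $\|P*P'\|_t\le\|P\|_t\|P'\|_t$. The block
sums are independent, so taking expectations proves (i).

(ii) Let $T$ be large, $n=T+\lfloor T/10\rfloor$ and $X=F_T\bmod3^n$. As a real
number, $F_T$ has mean $T/3$. The event
$\mathcal A=\{\sigma_T\ge1.8T,\ F_T\le T^3\}$ therefore has probability
$1-O(T^{-2})$. Distinct words of sum $B$ give distinct integers $2^BF_T$: after
subtracting $3^{T-1}$ the $2$-adic valuation is $a_T$, and so on. Each such word
has probability $2^{-B}$. Since $2^{1.8T}\ge3^n$, for every residue $X_0$
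\[
\PP(X=X_0,\ \sigma_T=B,\ \mathcal A)\le2^{-B}(2^BT^33^{-n}+1)\le2T^33^{-n}.
\]
So $(X,\sigma_T)$ has entropy at least $n\log3-O(\log T)$, while $\sigma_T$ has
entropy $O(\log T)$. Let $e_i\ge0$ be $\log3$ minus the entropy of the $i$th
ternary digit of $X$, given $\sigma_T$ and the lower digits. The chain rule gives
$\sum_ie_i\ll\log T$. Pinsker's and Jensen's inequalities give
$\beta_{1/2}(T,d)^2\le2e_{T+d}$. Hence some $d\in[T/20,T/10]$ has
$\beta_{1/2}(T,d)\le T^{-1/3}$.

Use this for all large $T_i=30^i\le t/1.1$. Counted from the end of the word,
block $i$ lies within the positions $(T_i/20,\,1.1T_i]$, so the blocks are
disjoint. By (i), $\varepsilon_{1/2}(t)\le\prod T_i^{-1/3}$.
\end{proof}

\subsection{Summability of the source}

Fix $C_0$ with $c_2C_0^2\ge6$, and put $\gamma=c_1/400$.

\begin{proposition}\label{Prop}
Let $M$ be large and $\eta=|p-1/2|\le\omega_{C_0}(M)$. Suppose that
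\begin{equation}\label{hyp}
w(n)\le2^{-(1-\gamma)h(n)}\quad\text{for all nodes with }\Nd(n)\le M.
\end{equation}
By Eq.~\eqref{zeq} this always holds when $p\le1/2$. Then, uniformly in $p$ and
$M$, for Lipschitz $f$ and integers $m\ge-1$,
\begin{equation}\label{source}
\Hs_f(m):=\sum_{A\le M,\ m\le h<m+1}w(k,A)\,|H_f(k,A)|\ll(m+2)^{-4}.
\end{equation}
Moreover, the total weight $W(y)$ of the nodes with $\Nd\le M$ and level below
$y$ is $O(y+1)$.
\end{proposition}

\begin{proof}
For bounded $m$, only boundedly many nodes contribute to $\Hs_f(m)$, so
$\Hs_f(m)\ll1$ by \eqref{hyp}. For $m>M$ the sum is empty. Let $m\le M$ be large
and $t=\lceil1/\omega_{C_0}(m)\rceil$. Then
\[
t=m^{o(1)},\qquad \eta t\le2,\qquad \varepsilon_{1/2}(t)+e^{-t}\ll m^{-6}.
\]
Write $W=W(2m)$.

\emph{Step 1: reduction to a periodic function.} A cell with $k\le t$ has
$A\le2m$ and $|H_f|\ll A^t=2^{o(m)}$. By \eqref{tilt}, all such cells together
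contribute $O(2^{-m/3})$.

For $k>t$, sort the nodes as in Eq.~\eqref{window}. The words with $B>Qt$
contribute $O(e^{-t}W)$ by the choice of $Q$. Along a word with $B\le Qt$, all
nodes have size $2^{m+O(t)}$, so $r$ changes by at most $2^{-m+O(t)}$. The words
of length $t$ have total weight $3^t$. Replacing $f(r(\cdot))$ by $f(r(u))$
therefore costs $O(2^{-m/2}W)$. What remains is at most a constant times
\begin{equation}\label{rem}
\sum_{u\in\T,\ \Nd(u)\le M,\ m/2\le h(u)<2m}w(u)\,g(u),
\end{equation}
where $g$ is the sum \eqref{gdef} restricted to $B\le Qt$. The function $g$ has
period $3^t$ and is at most $2\cdot3^t$. Since $\eta t\le2$, its mean is
$O(\varepsilon_{1/2}(t))$ by \eqref{tilt}.

\emph{Step 2: slow nodes.} Let $j_i=10^iQ't$ for $i\ge0$, where $Q'\ge8$ is a
large integer constant. Let $j_I$ be the last of these numbers not exceeding
$m/10$, so that $j_I>m/100$. By Lemma~\ref{Lslow} and \eqref{hyp}, the $j_I$-slow
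nodes contribute $O(m3^t2^{2\gamma m-c_1m/100})=O(2^{-\gamma m})$ to
\eqref{rem}.

\emph{Step 3: the other nodes.} For any other $u$, let $j=j_i$ be the first scale
at which $u$ is not slow, and put $Y=2^{j/5}$. Let $s$ be the first time with
$2^{A_s(u)}3^{-s}\ge Y$. Then $s\le j$ because $1.8-\lambda>1/5$, and
$s\le\Nu(u)$ because $2^{h(u)}\ge Y$. So $v=S^s(u)$ is one of the nodes counted
by $W$. With $B=A_s(u)$,
\[
w(u)=w(v)\,w(s,B),\qquad u=2^B3^{-s}v-\sum_{0\le i'<s}2^{A_{i'}(u)}3^{-i'-1}.
\]
Given $(v,s,B)$, the node $u$ thus lies in a fixed interval of length $jY$. By
\eqref{tilt}, for each $s\le j$,
\[
\sum_{B:\ 2^B\ge3^sY}w(s,B)\ll Y^{-1}e^{6\eta j}.
\]
If $i=0$, the interval is longer than the period $3^t$, so the sum of $g$ over it
is $O(jY\varepsilon_{1/2}(t))$. Also $\eta j\ll1$. These nodes contribute
$O(t^2\varepsilon_{1/2}(t)W)$.

If $i\ge1$, then $u$ is $(j/10)$-slow and $jY\ge4^{j/10}$. By Lemma~\ref{Lslow}
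the interval contains $O(jY2^{-c_1j/10})$ such integers. As $\eta$ is small,
their contribution is
\[
\ll3^tj^22^{-c_1j/10}e^{6\eta j}W\ll3^t2^{-c_1j/20}W .
\]
For $Q'$ large, the sum over $i\ge1$ is $O(e^{-t}W)$. Altogether,
\begin{equation}\label{loop}
\Hs_f(m)\ll m^{-5}W(2m)+2^{-\gamma m}.
\end{equation}

\emph{Step 4: closing the estimate.} Put $\mathcal S=\sum_m\Hs_1(m)$. This is
finite because $A\le M$. The walk $\sigma_j-j\lambda$ has drift
$1/p-\lambda>0.2$, so it spends an expected time $O(y+1)$ below $y+1$.
Equation~\eqref{renew} then gives $W(y)\ll(y+1)\mathcal S$. Insert this into
\eqref{loop} with $f=1$ and sum over $m\ge m_0$. For a large constant $m_0$ we
obtain $\mathcal S\le O(1)+\mathcal S/2$. Hence $\mathcal S\ll1$, and both claims
follow.
\end{proof}

\subsection{The binomial law}

Assume the hypotheses of Proposition~\ref{Prop}, and consider Eq.~\eqref{renew}
for a cell with $A\le M$ and large level $h$. The sources at levels $h'>h/2$
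contribute $O(h^{-3})$. For the others, $A-A'\ge h-h'\ge h/2$. Since
$\PP_p(\sigma_j=B)=p\,\PP(\mathrm{Bin}(B-1,p)=j-1)\ll B^{-1/2}$, their kernels
are $O(h^{-1/2})$. In particular,
\begin{equation}\label{upper}
w(k,A)R(k,A)\ll h^{-1/2}.
\end{equation}

Now let $(k,A)$ be in the range of Theorem~\ref{T1}, and choose $M=A$ and
$p=\min(k/A,1/2)$. Then $h\asymp A$ and $\PP_p(\sigma_k=A)\asymp A^{-1/2}$.
Divide Eq.~\eqref{renew} by this probability. By \eqref{source}, the sources with
$h'\ge m_0$ contribute $O(m_0^{-3})+o(1)$. Only finitely many nonzero sources
have $h'<m_0$. For each of them
\[
w(k',A')\to3^{k'}2^{-A'},\qquad
\frac{\PP_p(\sigma_{k-k'}=A-A')}{\PP_p(\sigma_k=A)}\to1,
\]
because $p$ and $k/A$ tend to $1/2$. Therefore, for Lipschitz $f$,
\begin{equation}\label{nudef}
\frac{R_f(k,A)}{b(k,A)}\longrightarrow\nu(f):=\sum_{k',A'}3^{k'}2^{-A'}H_f(k',A').
\end{equation}
The series converges absolutely by the case $p=1/2$ of the proposition. As a
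limit of positive functionals, $\nu$ is a finite measure, and the convergence
extends to continuous $f$. To finish the proof of Theorem~\ref{T1}, it remains to
show that $\nu\ne0$.

\subsection{Positivity of the constant}

In this subsection $p=1/2$. A word is a \emph{cone word} if $\sigma_i\ge1.8i$ for
all $i$. Let $R^u(k,A)$ count the cone words of length $k$ and sum $A$ that are
admissible at $u$.

\begin{lemma}\label{Lcone}
There is a residue class modulo some $3^s$ such that $R^u(j,2j)\gg b(j,2j)$ for
all large $j$, uniformly for odd $u$ in this class.
\end{lemma}

\begin{proof}
Consider first the admissible words that leave the cone exactly at their last
step $i$. Their sum lies in $[1.8i-0.8,\,1.8i)$, so it takes at most one value.
For these words, as for cone words, a geometric series gives $F_i<3$. By
Eq.~\eqref{back} their endpoints lie in an interval of length
$3\cdot2^{\sigma_i}3^{-i}\ge2^{i/5}$. The endpoints are $j$-slow for
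$1\le j\le i$. Lemma~\ref{Lslow} with $j=\lfloor i/10\rfloor$ shows that these
words have total weight $O(2^{-c_1i/10})$.

Form $H^u$ from $R^u$ as $H$ was formed from $R$. Let $k$ be large and
$t=\lfloor\sqrt k\rfloor$. The analogue of Eq.~\eqref{window} holds except for
words that leave the cone during the last $t$ steps. Thus
\[
\sum_Aw|H^u|(k,A)\le\sum w(k-t,\sigma_{k-t})\,g_t(y_{k-t})
+O\bigl(3^t2^{-c_1(k-t)/10}\bigr),
\]
where the sum on the right runs over admissible cone words of length $k-t$. For a
given sum $B\le Qk$, their endpoints lie in an interval of length
$3\cdot2^B3^{t-k}\ge3^t$, and they contribute $O(\varepsilon_{1/2}(t))$. Larger
sums contribute $O(3^te^{t-k})$. By Lemma~\ref{Lmix},
$\sum_Aw|H^u|(k,A)\ll k^{-3}$ uniformly in $u$.

Consequently $V_k(u)=\sum_A(wR^u)(k,A)$ converges uniformly to a limit $V(u)$.
The function $V_k$ has period $3^k$. Its mean is the probability of staying in
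the cone for $k$ steps, which is at least some $v_0>0$ because the letters have
mean $2>1.8$. Choose $s$ with $|V-V_s|\le v_0/2$, and a class on which
$V_s\ge v_0$. Then $V\ge v_0/2$ on this class.

Finally, apply Eq.~\eqref{renew} to $R^u(j,2j)$. The sources with $k'>j/2$
contribute $O(j^{-2})$, and the others have kernel $O(j^{-1/2})$. Also
$|H^u(k',A')|\le2\cdot3^{k'}b(k',A')$ for every $u$. Dominated convergence gives
$R^u(j,2j)=(V(u)+o(1))\,b(j,2j)$ uniformly in $u$.
\end{proof}

The integers $u=(4^i-1)/3$ with $i\ge2$ lie in $\C(1,2i)$ and meet every class
modulo $3^s$. Choosing one in the class of Lemma~\ref{Lcone} gives
$R(j+1,2j+2i)\ge R^u(j,2j)\gg b(j+1,2j+2i)$. Hence $\nu(1)>0$, and
Theorem~\ref{T1} is proved.

\section{Orbit-length condition for the upper tail}\label{sec:4}

Theorem~\ref{T1} is asymmetric because a single very long orbit passes its delay
on to all its predecessors. The next result makes this precise.

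\begin{theorem}\label{T2}
The following statements are equivalent.

{\rm(a)} For some $C>0$, $R(k,A)=(\nu(1)+o(1))\,b(k,A)$ uniformly for
$|2k-A|\le A\,\omega_C(A)$.

{\rm(b)} For some $C>0$, every $n\ge3$ that is odd and reaches $1$ satisfies
$\Nu(n)\ll\log n\,\exp(C\sqrt{\log\log n})$.
\end{theorem}

The Lagarias--Weiss conjecture \cite{LW} would give $\Nu(n)\ll\log n$, and hence
(b). Neither statement concerns orbits that fail to reach $1$.

\begin{proof}
Assume (b). Let $p=k/A>1/2$ and $M=A$, with $\eta\le\omega_{C'}(M)$ for
$C'=\max(C+1,C_0)$. A node with $\Nd(n)\le M$ has $\log n\le h(n)\le M$, so
$\Nu(n)\ll h(n)/\omega_C(M)$. Thus
$w(n)\le2^{-h(n)}e^{2\eta\Nu(n)}\le2^{-(1-\gamma)h(n)}$ for large $M$. This is
\eqref{hyp}, and the derivation of Eq.~\eqref{nudef} applies unchanged.

Assume (a), and let $n$ be a large node. Replacing $n$ by $S(n)$ if necessary, we
may suppose that $3\nmid n$. Since $2$ is a primitive root modulo $3^{s+1}$, some
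preimage $u=(2^an-1)/3$ with $a\le2\cdot3^s$ lies in the class of
Lemma~\ref{Lcone}. Then $h(u)\ll\log n$. Put
\[
d=2\Nu(u)-\Nd(u)=\mu\Nu(u)-h(u).
\]
If $d\ll\log n$ there is nothing to prove, so suppose that $d$ is large and
$d>h(u)$. Then $\Nd(u)\ll d$. Let $j=\lceil d/\omega_{2C}(d)\rceil$ and
$(k,A)=(\Nu(u)+j,\ \Nd(u)+2j)$. We have $A\sim2j$ and $2k-A=d\le A\omega_C(A)$.
With the weights at $p=1/2$, Lemma~\ref{Lcone}, statement (a) and Stirling's
formula give
\[
2^{-h(u)}j^{-1/2}\ll(wR)(k,A)\ll\PP_{1/2}(\sigma_k=A)\ll A^{-1/2}e^{-d^2/2A}.
\]
Hence $d\,\omega_{2C}(d)\ll d^2/A\ll\log n$. It follows that
$d\ll\log n\,\exp(4C\sqrt{\log\log n})$, which proves (b).
\end{proof}

\section{Counting results and comparison with the Gamma law}\label{sec:5}

Let $\pi_k(x)$ be the number of nodes $n\le x$ with $\Nu(n)=k$. Put
$\varphi=\varphi(k)=\ell+k\lambda$, so that $2k-\varphi=\mu(k-k_0)$.

\subsection{The centre and the lower tail}

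Let $\Phi$ be the standard normal distribution function. Define
\begin{gather}
M_k(x)=3^{-k}\int\binom{\lfloor\varphi+r\rfloor}{k}\,d\nu(r),\qquad
\Lambda=\sqrt{\theta k_0},\qquad\zeta=\frac{k-k_0}{\Lambda},\\
I(k)=\varphi\,J\Bigl(\frac{2k-\varphi}{\varphi}\Bigr),\qquad
J(s)=\tfrac12\bigl[(1+s)\log(1+s)+(1-s)\log(1-s)\bigr].
\end{gather}

\begin{theorem}\label{T3}
Fix $D>0$. The following hold uniformly for
$k_0-\ell\,\omega_{C_0+2}(\ell)\le k\le k_0+D\sqrt\ell$.

{\rm(i)} For every $\varepsilon\in(0,1)$ and all large $x$,
\begin{equation}\label{sand}
(1-\varepsilon)\,M_k((1-\varepsilon)x)\le\pi_k(x)\le(1+\varepsilon)\,M_k((1+\varepsilon)x).
\end{equation}

{\rm(ii)} As $x\to\infty$,
\begin{equation}\label{cum}
\sum_{k'\le k}\pi_{k'}(x)=(\delta+o(1))\,\frac x2\,\Phi(\zeta)\,e^{\zeta^2/2-I(k)},
\qquad\delta=\frac{2}{\log(4/3)}\int2^r\,d\nu(r).
\end{equation}
The constant $\delta>0$ is the natural density of $\T$ among the odd integers.
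\end{theorem}

\begin{proof}
(i) We work in the wider range
$k\ge k_1:=\lceil k_0-\ell\omega_{C_0+1}(\ell)\rceil$. By Eq.~\eqref{level}, a
node of $\C(k,A)$ is at most $x$ exactly when $r(n)\ge A-\varphi$. Fix a large
$J_0$. For $\varphi-J_0\le A\le\varphi+r_*$, enclose this condition between
continuous functions from a fixed finite family, moving the threshold by less
than $\varepsilon$. Theorem~\ref{T1} applies to these cells.

For $A<\varphi-J_0$, use \eqref{upper} with $p=\min(k/\varphi,1/2)$ and
$M=\lceil\varphi+r_*\rceil$. It gives
$R(k,A)\ll q^{\varphi-A}b(k,\lfloor\varphi\rfloor)$ at levels $h\ge\ell/2$. Lower
levels contain at most $\sqrt x$ nodes, whereas
$b(k,\lfloor\varphi\rfloor)=x^{1-o(1)}$. These cells are therefore negligible as
$J_0\to\infty$, and so are the corresponding values of $b$. Since
$\sum_{A\le m}b(k,A)=3^{-k}\binom mk$, we obtain \eqref{sand}.

(ii) First discard the nodes with $\Nu\le k_1$. Take $p=k_1/\varphi(k_1)$ and
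$M=\lceil\varphi(k_1)+r_*\rceil$. By Eq.~\eqref{zeq}, each such node $n\le x$ has
weight $\gg w(k_1,\varphi(k_1))=e^{I(k_1)}/x$. Their total weight is $O(\ell)$,
so their number is $O(\ell xe^{-I(k_1)})$. This is negligible because
$I(k_1)-I(k)\ge\ell^{1-o(1)}$.

For the remaining values, Stirling's formula gives
\[
3^{-k}\binom{\lfloor\varphi+r\rfloor}{k}=(1+o(1))\,x\,2^{r-\{\varphi+r\}}\psi_k,
\qquad\psi_k=\sqrt{2/(\pi\varphi)}\,e^{-I(k)},
\]
and $\psi_{k+1}/\psi_k\to1$ uniformly. As $\lambda$ is irrational, Weyl's theorem
on blocks of fixed large length lets us replace $2^{-\{\varphi+r\}}$ by its mean
$1/(2\log2)$ when summing over $k'$. In our range
$I'(k)=(1+o(1))\zeta/\Lambda=o(1)$ and $I''=(1+o(1))\Lambda^{-2}$. Hence
\begin{equation}\label{laplace}
\sum_{k_1<k'\le k}\psi_{k'}\sim\psi_k\Lambda\int_0^\infty e^{\zeta s-s^2/2}\,ds
\sim\frac2\mu\,\Phi(\zeta)\,e^{\zeta^2/2-I(k)} .
\end{equation}
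Combining this with (i) and letting $\varepsilon\to0$ proves Eq.~\eqref{cum}.

To identify $\delta$, take $p=1/2$ and sum Eq.~\eqref{renew} over the cells with
$m\le h<m+1$ and $k>m/\mu+D\sqrt m$. Each source is multiplied by the expected
number of late visits of $\sigma_j-j\lambda$ to a unit interval. This expectation
is bounded. For a fixed source it tends to $0$ as $m\to\infty$ and then
$D\to\infty$, by the central limit theorem. By dominated convergence, the number
of nodes in these cells is $o(2^m)$ in the same double limit. Summing over
$m\le\ell+r_*$ and letting $D\to\infty$ in Eq.~\eqref{cum} shows that $\T$ has
$(\delta+o(1))x/2$ elements up to $x$.
\end{proof}

\begin{corollary}\label{Cor}
Let $\mathcal G$ be the distribution function of the Gamma law of
Ref.~\cite{FLW}, and put $\xi=(k-k_0)/k_0$. In the range of Theorem~\ref{T3},
\begin{equation}\label{gam}
\frac{\sum_{k'\le k}\pi_{k'}(x)}{(\delta x/2)\,\mathcal G(k)}
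=(1+o(1))\exp\Bigl[\Bigl(\frac{\log_23}{4}-\frac13\Bigr)K\xi^3+O(K\xi^4)\Bigr].
\end{equation}
The ratio tends to $1$ if and only if $|k-k_0|=o(\ell^{2/3})$. It tends to $0$ if
$(k_0-k)/\ell^{2/3}\to\infty$. No other choice of Gamma parameters makes it tend
to $1$ both in the Gaussian range and throughout
$\ell^{2/3}\le k_0-k\le2\ell^{2/3}$.
\end{corollary}

\begin{proof}
We have $\varphi=2k_0(1+\lambda\xi/2)$ and $J(s)=s^2/2+O(s^4)$. Therefore
\[
I(k)=K\Bigl(\frac{\xi^2}2-\frac{\lambda}{4}\xi^3+O(\xi^4)\Bigr).
\]
The computation in Eq.~\eqref{laplace}, applied to the Gamma density, gives
$\mathcal G(k)\sim\Phi(\zeta)e^{\zeta^2/2-I_\Gamma}$ with
\[
I_\Gamma=K\bigl(\xi-\log(1+\xi)\bigr)=K\Bigl(\frac{\xi^2}2-\frac{\xi^3}3+O(\xi^4)\Bigr).
\]
This proves Eq.~\eqref{gam}, and $\lambda/4-1/3>0$.

Any Gamma law that is correct in the Gaussian range has mean $k_0+o(\sqrt\ell)$
and variance $(1+o(1))\Lambda^2$, hence shape $(1+o(1))K$. At
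$k=k_0-s\ell^{2/3}$ with $1\le s\le2$, the logarithm of the ratio is then a
quadratic polynomial in $s$, plus $cs^3+o(1)$ with a fixed $c\ne0$. Its third
difference in $s$ cannot tend to $0$.
\end{proof}

The cubic coefficient is $\lambda/4\approx0.396$ for the Collatz map, $1/3$ for
the Gamma law and $0$ for the Gaussian. The Gamma law thus captures about $84\%$
of the first correction to the Gaussian, which helps to explain why it fits well.

\subsection{The far lower tail and Poisson weights}

\begin{theorem}\label{T4}
There is $C_1$ such that, uniformly for $1\le k\le\ell\,\omega_{C_1}(\ell)$,
\begin{equation}
\pi_k(x)=\Bigl(\frac32+o(1)\Bigr)3^{-k}\binom{\lfloor\log_2(3^kx)\rfloor}{k}.
\end{equation}
In particular, $\pi_k(x)\sim\frac32(\ell/3)^k/k!$ for $k=o(\sqrt\ell)$.
\end{theorem}

\begin{proof}
Take $p=k/\varphi\le\omega_{C_1}(\ell)$. Put $Z_j=\sum_A(wR)(j,A)$ and
$E_j=\sum_Aw|H|(j,A)$, so that $|Z_j-Z_{j-1}|\le E_j$. The nodes with $\Nu=1$ are
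the integers $(4^i-1)/3\equiv i\pmod3$ with $i\ge2$. Hence $Z_1=3/2+O(p)$. Also
\[
R(2,A)=\#\{2\le i<A/2:\ i\equiv(-1)^A\!\!\pmod3\}=A/6+O(1),
\]
so $H(2,A)=O(1)$ and $E_2\ll p$.

Given $\sigma_2=B$, we have $F_2=2^{-a_1}+3\cdot2^{-B}$ with $a_1$ uniform on
$\{1,\dots,B-1\}$. Modulo $3^{d+2}$, the powers of $2$ run through the units with
period $2\cdot3^{d+1}$. The uniform measure on the units has norm
$\|\cdot\|_{d+2}=0$, so only the incomplete period contributes. Thus
\[
\beta_p(2,d)\le4\cdot3^{d+1}\,\mathbb E\frac1{\sigma_2-1}=4\cdot3^{d+1}p .
\]
For even $t$, split the word into pairs and use Lemma~\ref{Lmix}(i). If
$t\le t_0:=\frac12\log_3(1/p)-3$, this gives
\[
\max g_t\le3^t\varepsilon_p(t)\le(12\cdot3^tp)^{t/2}\le p^{t/4}.
\]
For $j\ge3$ let $t$ be the largest even integer not exceeding $\min(j-1,t_0)$. By
Eq.~\eqref{window}, $E_j\le(p^{j/8}+p^{(t_0-2)/4})Z_{j-t}$. For $C_1$ large,
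$p^{(t_0-2)/4}\le\ell^{-2}$. Induction on $j\le k$ now gives $Z_j\le2$ and
\begin{equation}\label{Esum}
\sum_{2\le j\le k}\sqrt j\,E_j=o(1).
\end{equation}

Let $m=\varphi+O(1)$ be an integer. Start the renewal identity from $\Nu=1$ and
sum over $A\le m$:
\[
\sum_{A\le m}R(k,A)=3^{1-k}\!\!\sum_{\substack{4\le A'\le m\\A'\text{ even}}}\!\binom{m-A'}{k-1}
+\sum_{j=2}^k\sum_{A'\le m}H(j,A')\,3^{j-k}\binom{m-A'}{k-j}.
\]
The summands of the first sum are monotone, so the first term equals
$(3/2+O(p))\,3^{-k}\binom mk$. After multiplication by $w(k,m)$, the quantity
$3^{-k}\binom mk$ becomes $\PP(\mathrm{Bin}(m,p)=k)\gg k^{-1/2}$. The second term
becomes at most
\[
\sum_jE_j\sup_n\PP(\mathrm{Bin}(n,p)=k-j)\ll\sum_jE_j(k-j+1)^{-1/2}=o(k^{-1/2}),
\]
by \eqref{Esum} and $k\le j(k-j+1)$. Finally, $\pi_k(x)$ lies between the sums
with $m=\lfloor\varphi\rfloor$ and $m=\lfloor\varphi+r_*\rfloor$. Their main
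terms have ratio $1+O(p)$.
\end{proof}

In this range the Gamma density $\rho$ satisfies
$x\rho(k)\ll x\sqrt K\,(ek/k_0)^K\to0$. It predicts that no such integers exist,
whereas their true number tends to infinity.

\section{Summary and discussion}\label{sec:6}

The upward phases of convergent Collatz orbits obey an exact renewal equation
with a summable source. Its kernel is binomial, and near the centre the
arithmetic of the map survives only through one measure $\nu$. This yields a
Cram\'er-type theorem for the deterministic map, valid for lower deviations up to
$\log x\,\exp(-C\sqrt{\log\log x})$. The parameters found by Fu, Liu and Wang
give the correct centre and Gaussian width. Their Gamma law is asymptotically
exact in the lower tail until the deviation reaches the order $(\log x)^{2/3}$,
and fails from there on. Poisson weights do occur, for $\Nu=o(\sqrt{\log x})$.

Several limits of these results should be stated. They do not cover values of
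$k/k_0$ that tend to a constant in $(0,1)$, because Proposition~\ref{Prop} needs a
window whose length is at most of order $1/\eta$. The upper tail beyond the
Gaussian range is conditional, and Theorem~\ref{T2} shows that extending it as
far as the lower tail would require a nearly logarithmic bound for every
convergent orbit. We obtain no rate for the $o(1)$ terms in Theorems~\ref{T1}
and~\ref{T3}. The Collatz conjecture would give $\delta=1$, but only $\delta>0$
is proved here, and nothing above excludes other cycles or divergent orbits.

\end{document}
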